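\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\vmo}{VMO}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorema}{Theorem A}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Tolsa's counterexample]{A short proof of Tolsa's counterexample
for the two-phase problem in VMO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tolsa has shown that there is a bounded vanishing Reifenberg flat domain $\Omega^+\subset\R^2$
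which has joint big pieces of chord-arc subdomains with its exterior $\Omega^-$, whose outer unit
normal is constant almost everywhere for harmonic measure, and for which
$\log\frac{d\omega^-}{d\omega^+}\notin\vmo(\omega^+)$. We give a short proof of this theorem.
The domain is the image of the unit disk under a conformal map $f$. The boundary values of
$\arg f'$ are produced by a one-line recursion, and the geometric properties are read off from
Becker's quasiconformal extension of $f$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega^+$ and $\Omega^-$ be disjoint domains in $\R^{n+1}$ with a common boundary, and let
$\omega^+$ and $\omega^-$ be their harmonic measures. The two-phase problem asks how the regularity
of $d\omega^-/d\omega^+$ is reflected in the geometry of that boundary. At the qualitative level,
mutual absolute continuity forces the two measures to be rectifiable \cite{AMT1}, \cite{AMTV}.
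For complementary NTA domains, $\omega^-\in A_\infty(\omega^+)$ holds exactly when the domains have
joint big pieces of chord-arc subdomains \cite{AMT2}. Stronger hypotheses on the density are studied
in \cite{KT2}, \cite{En}, \cite{PT} and \cite{TT}. The result that concerns us here is the following
one of Prats and Tolsa. The terminology is recalled in Section \ref{secprelim}.

\begin{theorema}[{\cite[Theorem 1.1]{PT}}]
Assume that $\Omega^+\subset\R^{n+1}$ is bounded and $\delta$-Reifenberg flat for a sufficiently
small $\delta>0$, and that both $\Omega^+$ and $\Omega^-=\R^{n+1}\setminus\overline{\Omega^+}$ are NTA
domains. Then \textup{(a)} and \textup{(b)} below are equivalent.
\begin{itemize}
\item[(a)] The measures $\omega^\pm$ are mutually absolutely continuous, with
$\log\frac{d\omega^-}{d\omega^+}\in\vmo(\omega^+)$.
\item[(b)] The domain $\Omega^+$ is vanishing Reifenberg flat, it has joint big pieces of chord-arc
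subdomains with $\Omega^-$, and its outer unit normal $N$ satisfies
\begin{equation}\label{eqnb}
\lim_{\rho\to0}\ \sup_{\xi\in\partial\Omega^+,\ 0<r\le\rho}\
\fint_{B(\xi,r)}|N-N_{B(\xi,r)}|\,d\omega^+=0.
\end{equation}
Here $N_{B}$ is the unit normal, directed towards $\Omega^-$, of a hyperplane that best approximates
$\partial\Omega^+$ in $B$, in the sense of \eqref{eqD}.
\end{itemize}
\end{theorema}

In the one-phase theory of Kenig and Toro \cite{KT1}, the corresponding geometric condition is that
$N$ have vanishing mean oscillation. This led Prats and Tolsa to ask whether \eqref{eqnb} can be
weakened to $N\in\vmo(\omega^+)$. Tolsa proved that it cannot.

\begin{theorem}[Tolsa \cite{To}]\label{teomain}
There is a bounded domain $\Omega^+\subset\R^2$, with exterior
$\Omega^-=\R^2\setminus\overline{\Omega^+}$, such that:
\begin{itemize}
\item[(i)] $\Omega^+$ is vanishing Reifenberg flat;
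\item[(ii)] $\Omega^+$ and $\Omega^-$ have joint big pieces of chord-arc subdomains;
\item[(iii)] $N=(1,0)$ at $\omega^+$-almost every point of $\partial\Omega^+$;
\item[(iv)] \eqref{eqnb} fails, and consequently $\log\frac{d\omega^-}{d\omega^+}\notin\vmo(\omega^+)$.
\end{itemize}
\end{theorem}

The domain in \cite{To} is a limit of polygons, each obtained from the previous one by a stopped
snowflake construction, a rounding of the corners and a new subdivision. Its analysis relies on the
central limit theorem, on a theorem of Azzam which produces chord-arc subdomains, and on estimates for
harmonic measure in NTA and chord-arc domains. It also shows that $\omega^+$ is carried by countably many
segments, an additional feature which we do not claim for our example.

The purpose of this note is to prove Theorem \ref{teomain} by constructing a single function on the
circle. If $f$ maps the unit disk conformally onto $\Omega^+$, the normal at $f(e^{it})$ should have
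argument $t+v(t)$, where $v=\arg f'$. So we need $t+v(t)\in2\pi\Z$ almost everywhere. We obtain $v$ as
the limit of
$$v_n(t)=v_{n-1}(t)+\frac{1}{20\sqrt n}\,\dist\bigl(t+v_{n-1}(t),2\pi\Z\bigr)\cos(\lambda_nt),
\qquad v_0=0,$$
with rapidly increasing integers $\lambda_n$. Since the steps tend to zero, $\log f'$ is in the little
Bloch space, which gives (i). Since $v$ is bounded, we get (ii). Since $\sum 1/n=\infty$, we get (iii),
and harmonic measure needs no estimates because it is the image of arc length under $f$. Finally,
\eqref{eqnb} fails at a leftmost point of $\overline{\Omega^+}$. As in \cite{To}, Theorem A is used only
to deduce the second half of (iv) from the first. Everything else rests on classical facts stated in
Section \ref{secprelim}.

Several ideas come from earlier work. Letting the direction of the normal perform a random walk that is
frozen at a target value is the mechanism of \cite{To}. Stopped walks of this kind were used by Kahane
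\cite{Ka} to build smooth singular measures, and Lemma \ref{lemv} is a variant of the existence of
nontrivial smooth sets; see \cite{NS} and the related inner functions in \cite{AAN}. Duren, Shapiro and
Shields \cite{DSS} used a univalence criterion to construct a domain with $|f'|$ constant almost
everywhere on the circle; here an argument is prescribed instead of a modulus. The link between the
little Bloch space and asymptotic flatness is due to Pommerenke \cite{Po}, and the one between BMOA and
big pieces of chord-arc domains to Bishop and Jones \cite{BJ}. We prove directly the forms of these two
facts that we need. Boundedness of $\arg f'$ and lacunary series with coefficients $n^{-1/2}$ also appear
in recent work of Matsuzaki and Tao \cite{MT} on asymptotically conformal graphs.

\section{Preliminaries}\label{secprelim}

We identify $\R^2$ with $\C$ and write $\D$ and $\T$ for the unit disk and circle. The letter $C$ and the
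symbols $\lesssim$, $\approx$ refer to absolute constants. We refer to \cite{PT} for the definition of
$\vmo(\omega^+)$, which enters only through Theorem A.

\subsection{Reifenberg flat domains}\label{secflat}
Let $\Omega^+$ be a Jordan domain with exterior $\Omega^-$. For a ball $B=B(\xi,r)$ centered on
$\partial\Omega^+$ and a line $L$, put
\begin{equation}\label{eqD}
D(B,L)=\frac1r\max\Bigl\{\sup_{z\in\partial\Omega^+\cap B}\dist(z,L),\
\sup_{z\in L\cap B}\dist(z,\partial\Omega^+)\Bigr\},
\end{equation}
and let $L_B$ be a line minimizing this quantity. The domain is \emph{$\delta$-Reifenberg flat} if, for all
$B$ of small enough radius, $D(B,L_B)<\delta$ and the two components of
$\{z\in B:\dist(z,L_B)\ge2\delta r\}$ lie one in $\Omega^+$ and the other in its complement. It is
\emph{vanishing Reifenberg flat} if moreover $D(B,L_B)\to0$ uniformly as $r\to0$.

Given $\eta>0$ and a unit vector $\nu$, we say that $B$ is \emph{$\eta$-flat with normal $\nu$} if
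$$\{z\in B(\xi,2r):\ \pm(z-\xi)\cdot\nu<-\eta r\}\subset\Omega^\pm$$
for both signs. Suppose that this holds with $\eta$ small, and let $L$ be the line through $\xi$ orthogonal
to $\nu$. Every segment joining the two sets above meets $\partial\Omega^+$, so $D(B,L)\le\eta$. Then
$D(B,L_B)\le\eta$ as well, and so $L_B$ passes within $2\eta r$ of the two points $\xi\pm ir\nu/2$ of $L$.
Hence the signed distances to $L$ and to $L_B$, suitably oriented, differ by at most $C\eta r$ on $B$.
It follows that the separation condition holds in $B$ for small $\delta\geq C\eta$, and that
\begin{equation}\label{eqNB}
|N_B-\nu|\le C\eta.
\end{equation}
If for each $\eta>0$ all small balls centered at $\xi$ are $\eta$-flat with one and the same normal $\nu$,
then $\partial\Omega^+$ has a tangent at $\xi$ and $N(\xi)=\nu$.

\subsection{NTA and chord-arc domains}\label{secnta}
NTA domains are defined in \cite{JK}, and a \emph{chord-arc domain} is an NTA domain with Ahlfors regular
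boundary. We only need to know that the two complementary components of a quasicircle are NTA, with
constants depending only on the quasicircle constant \cite{Jo}, \cite{JK}. In particular, a bilipschitz image
of a closed square is the closure of a chord-arc domain, with constants depending only on the bilipschitz
constant.

The domains $\Omega^\pm$ have \emph{joint big pieces of chord-arc subdomains} if for each ball $B=B(\xi,r)$
with $\xi\in\partial\Omega^+$ and $r\le\diam\partial\Omega^+$ there are chord-arc domains
$\Omega_B^\pm\subset\Omega^\pm$ such that
$\HH^1(\partial\Omega_B^+\cap\partial\Omega_B^-\cap B)\ge c\,r$, where $c>0$ and the chord-arc constants are
independent of $B$.

\subsection{The Schwarz integral}
We regard functions on $\T$ as $2\pi$-periodic functions of $t$, and take $L^2$ norms and inner products with
respect to $dt/2\pi$. For a bounded real function $h$ and $z\in\D$, let
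$$Sh(z)=\frac1{2\pi}\int_0^{2\pi}\frac{e^{it}+z}{e^{it}-z}\,h(t)\,dt,\qquad
b_h(z)=(1-|z|^2)\,|(Sh)'(z)|.$$
The real part of $Sh$ is the Poisson integral of $h$, and
\begin{equation}\label{eqS'}
(Sh)'(z)=\frac1\pi\int_0^{2\pi}\frac{e^{it}\,h(t)}{(e^{it}-z)^2}\,dt.
\end{equation}
Since the Poisson kernel has mean $1$, we have
\begin{equation}\label{eqb}
b_h\le2\|h\|_\infty.
\end{equation}
If $h$ is continuous, then $b_h(z)\to0$ as $|z|\to1$. Indeed, this is clear for trigonometric polynomials,
and \eqref{eqb} allows us to pass to uniform limits.

By Parseval's identity and the Hardy--Littlewood maximal theorem \cite[Chapters I and II]{Ga},
\begin{equation}\label{eqmax}
\|Mh\|_2\lesssim\|h\|_2,\qquad\text{where}\quad
Mh(t)=\sup\bigl\{|Sh(z)|:\ |z-e^{it}|<4(1-|z|)\bigr\}.
\end{equation}
Note that $Mh$ is lower semicontinuous.

\subsection{Quasiconformal maps}
Set $z^*=z$ if $|z|<1$ and $z^*=1/\bar z$ if $|z|>1$.

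\begin{theorem}[Becker \cite{Be}; see also \cite{Ah}]\label{teobecker}
Let $f$ be holomorphic in $\D$, with $f'\neq0$ and $\sup_\D(1-|z|^2)|f''(z)/f'(z)|<1$. Then
$$F(z)=f(z^*)+(z-z^*)f'(z^*),\qquad z\notin\T,$$
extends continuously to a quasiconformal homeomorphism of $\C$, which equals $f$ in $\D$.
\end{theorem}

Differentiating the formula, we find that for $z\notin\T$
\begin{equation}\label{eqDF}
\partial F(z)=f'(z^*),\qquad|\bar\partial F(z)|\le(1-|z^*|^2)\,|f''(z^*)|.
\end{equation}
We will also use two standard properties of quasiconformal homeomorphisms $F$ of $\C$ whose dilatation
$\mu_F=\bar\partial F/\partial F$ satisfies $|\mu_F|\le1/2$; see \cite[Chapters 3 and 5]{AIM}.
\begin{itemize}
\item[(Q1)] \emph{Quasisymmetry.} If $|z'-z|\le A|z''-z|$, then $|F(z')-F(z)|\le C(A)\,|F(z'')-F(z)|$.
\item[(Q2)] \emph{Compactness.} If a sequence of such maps $F_k$ fixes $0$ and $-1$, and $\mu_{F_k}\to0$ a.e.,
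then $F_k$ and $F_k^{-1}$ converge to the identity locally uniformly.
\end{itemize}

\section{Construction of the domain}

\subsection{The argument of the derivative}

\begin{lemma}\label{lemv}
There is a real $2\pi$-periodic measurable function $v$, with $|v|\le2\pi$, such that
$$t+v(t)\in2\pi\Z\ \text{ for a.e.\ }t,\qquad b_v\le\tfrac12\ \text{ in }\D,\qquad
\lim_{|z|\to1}b_v(z)=0.$$
\end{lemma}

\begin{proof}
Let $\ve_n=1/(20\sqrt n)$ and $v_0=0$. For $n\ge1$ define
$$d_n(t)=\dist\bigl(t+v_{n-1}(t),2\pi\Z\bigr),\qquad h_n(t)=\ve_n\,d_n(t)\cos(\lambda_nt),\qquad
v_n=v_{n-1}+h_n,$$
where $\lambda_n$ is a positive integer. All these functions are continuous and $2\pi$-periodic. Because
$|h_n|\le d_n$, the point $t+v_n(t)$ never leaves an interval $[2\pi j,2\pi(j+1)]$ containing $t$.
Thus $|v_n|\le2\pi$. Also, by the continuity of $h_n$, the set
$$K_n=\{z\in\D:\ b_{h_n}(z)\ge2^{-n-3}\}$$
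is compact.

Suppose that $\lambda_1,\dots,\lambda_{n-1}$ have been fixed, and let $\lambda_n\to\infty$. By the
Riemann--Lebesgue lemma, $h_n\to0$ weakly in $L^2$ and $\|h_n\|_2^2\to\frac12\ve_n^2\|d_n\|_2^2$.
By \eqref{eqS'}, $b_{h_n}\to0$ uniformly on compact subsets of $\D$. So we can fix $\lambda_n$ such that
\begin{equation}\label{eqchoice}
\|h_n\|_2\ge\tfrac12\ve_n\|d_n\|_2,\qquad\sum_{m<n}|\langle h_m,h_n\rangle|\le2^{-n},\qquad
K_n\cap\bigcup_{m<n}K_m=\varnothing.
\end{equation}

The second condition gives, for $n>m\ge0$,
$$\Bigl|\,\|v_n-v_m\|_2^2-\sum_{k=m+1}^n\|h_k\|_2^2\,\Bigr|\le2^{1-m}.$$
Taking $m=0$, we see that $\sum_k\|h_k\|_2^2<\infty$. The same inequality then shows that $v_n$ converges in
$L^2$ to some $v$ with $|v|\le2\pi$. Hence $d_n$ converges in $L^2$ to $d(t)=\dist(t+v(t),2\pi\Z)$. By the
first condition in \eqref{eqchoice}, $\sum_n\ve_n^2\|d_n\|_2^2<\infty$. Since $\sum_n\ve_n^2=\infty$, we
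conclude that $d=0$ a.e.

Finally, $b_v\le\sum_nb_{h_n}$ by \eqref{eqS'}, and $b_{h_n}\le2\pi\ve_n$ by \eqref{eqb}. A point of $\D$
belongs to at most one $K_n$, and so
$$\sum_{n\ge m}b_{h_n}\le2\pi\ve_m+2^{-m-2}\quad\text{in }\D.$$
For $m=1$ this gives $b_v\le\frac\pi{10}+\frac18<\frac12$. As each $b_{h_n}$ tends to $0$ at $\T$, it also
gives $\limsup_{|z|\to1}b_v(z)\le2\pi\ve_m+2^{-m-2}$ for every $m$.
\end{proof}

\subsection{The domain $\Omega^+$}
With $v$ as in Lemma \ref{lemv}, define
$$f(z)=\int_0^ze^{iSv(w)}\,dw,\qquad z\in\D.$$
Then $(1-|z|^2)|f''/f'|=b_v\le1/2$, so Theorem \ref{teobecker} provides a quasiconformal extension $F$ of $f$.
By \eqref{eqDF},
\begin{equation}\label{eqmu}
|\mu_F(z)|\le b_v(z^*)\le\tfrac12\qquad\text{for }z\notin\T.
\end{equation}
We set
$$\Omega^+=F(\D),\qquad\Omega^-=F(\C\setminus\overline\D).$$
These are the bounded and the unbounded complementary components of the quasicircle $F(\T)$, so both are NTA.

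\subsection{Vanishing Reifenberg flatness}
Let $\xi=F(\zeta)$ with $\zeta\in\T$, and let $0<r<\dist(f(0),\partial\Omega^+)$. Take the least $s\in(0,1)$
such that $|\xi-f((1-s)\zeta)|=r$, and define the unit vector
\begin{equation}\label{eqnu}
\nu(\xi,r)=\frac{\xi-f((1-s)\zeta)}r.
\end{equation}
Since $F^{-1}$ is uniformly continuous on $\overline{\Omega^+}$, we have $s\to0$ as $r\to0$, uniformly in $\xi$.

\begin{lemma}\label{lemflat}
For each $\eta>0$ there is $r_\eta>0$ such that $B(\xi,r)$ is $\eta$-flat with normal $\nu(\xi,r)$ whenever
$\xi\in\partial\Omega^+$ and $r<r_\eta$. In particular, $\Omega^+$ is $\delta$-Reifenberg flat for every small
$\delta>0$, and it is vanishing Reifenberg flat.
\end{lemma}

\begin{proof}
Consider any sequences $\xi_k=F(\zeta_k)\in\partial\Omega^+$ and $r_k\to0$, with the associated $s_k\to0$ and
$\nu_k=\nu(\xi_k,r_k)$. It suffices to show that $B(\xi_k,r_k)$ is $\eta$-flat with normal $\nu_k$ for large $k$.
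The maps
$$F_k(z)=\frac{F\bigl(\zeta_k(1+s_kz)\bigr)-\xi_k}{r_k\nu_k}$$
fix $0$ and $-1$. Their dilatations are bounded by $1/2$ and tend to $0$ a.e., by \eqref{eqmu} and because
$b_v$ tends to $0$ at $\T$. By (Q2), $F_k^{-1}(w)\to w$ uniformly for $|w|\le2$.

Write $z=F_k^{-1}(w)$. The point $\xi_k+r_k\nu_kw$ is in $\Omega^+$ or in $\Omega^-$ according as
$$\frac{|1+s_kz|^2-1}{2s_k}=\re z+\frac{s_k}2|z|^2$$
is negative or positive. This quantity tends to $\re w$ uniformly for $|w|\le2$, which proves the first
assertion. The second one follows from Section \ref{secflat}.
\end{proof}

\subsection{The joint big pieces}
Let $I=[a,a+\ell]$ with $0<\ell\le1$. To a nonempty compact set $E\subset I$ we associate the sawtooth regions
$$G^\pm=\bigl\{e^{ix\mp y}:\ a<x<a+\ell,\ \dist(x,E)<y<2\ell\bigr\}.$$
Thus $G^+\subset\D$, the region $G^-$ is its reflection in $\T$, and $e^{ix}\in\partial G^+\cap\partial G^-$ for
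$x\in E$. The map
$$(x,u)\longmapsto\exp\Bigl(ix\mp\bigl(2u+(1-u/\ell)\dist(x,E)\bigr)\Bigr)$$
is bilipschitz from the square $I\times[0,\ell]$ onto $\overline{G^\pm}$, with an absolute constant. Hence any
two points $z,w\in G^\pm$ are joined in $G^\pm$ by a path of length $\lesssim|z-w|$, and
$G^\pm\cap B(z,|z-w|)$ has area $\gtrsim|z-w|^2$.

\begin{lemma}\label{lembilip}
For each such $I$ there are a compact set $E\subset I$ with $|E|\ge\ell/2$ and a number $\Lambda>0$ such that
\begin{equation}\label{eqbilip}
|F(z)-F(w)|\approx\Lambda\,|z-w|
\end{equation}
for all $z,w\in\overline{G^+}$ and for all $z,w\in\overline{G^-}$.
\end{lemma}

\begin{proof}
Split $v=p+q$, where $p=v$ on $[a-\ell,a+2\ell]+2\pi\Z$ and $p=0$ elsewhere. Then $\|p\|_2^2\lesssim\ell$.
By \eqref{eqmax} and Chebyshev's inequality, the compact set
$$E=\{x\in I:\ Mp(x)\le C_0\}$$
has measure at least $\ell/2$ if the absolute constant $C_0$ is large enough.

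Let $z=e^{ix-y}\in G^+$, and pick $x'\in E$ with $|x-x'|<y$. Since $y<2$,
$$|z-e^{ix'}|<(1-e^{-y})+y<4(1-|z|),$$
and therefore $|Sp(z)|\le C_0$. Next, $|z-e^{it}|\gtrsim\dist(t-x,2\pi\Z)$ for all $t$, and this distance is at
least $\ell$ when $q(t)\ne0$. So \eqref{eqS'} gives
$$|(Sq)'(z)|\lesssim\int_\ell^\infty\frac{dt}{t^2}=\frac1\ell.$$
Integrating along paths in $G^+$, we find that the oscillation of $Sq$ on $G^+$ is at most $C$. The same is then
true for $Sv=Sp+Sq$. Since $|f'|=e^{-\im Sv}$, there is $\Lambda>0$ such that $|f'|\approx\Lambda$ on $G^+$.

By \eqref{eqDF} and \eqref{eqmu}, on $G^+\cup G^-$ we now have $\|DF\|\lesssim\Lambda$ and
$J_F=|\partial F|^2-|\bar\partial F|^2\gtrsim\Lambda^2$. Let $G$ be one of the two regions and let $z,w\in G$.
Integration along a path in $G$ gives the upper bound in \eqref{eqbilip}. For the lower bound, (Q1) shows that
$F(B(z,|z-w|))$ is contained in a disk of radius $C|F(z)-F(w)|$. Comparing areas,
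$$|F(z)-F(w)|^2\gtrsim\int_{G\cap B(z,|z-w|)}J_F\gtrsim\Lambda^2|z-w|^2.$$
By continuity, both bounds extend to $\overline G$.
\end{proof}

\begin{lemma}\label{lembig}
The domains $\Omega^+$ and $\Omega^-$ have joint big pieces of chord-arc subdomains.
\end{lemma}

\begin{proof}
Write $\gamma(x)=F(e^{ix})$, and let $B=B(\gamma(a),r)$ with $r\le\diam\partial\Omega^+$. Let $\ell$ be the largest
number in $(0,1]$ such that $|\gamma(x)-\gamma(a)|\le r/2$ for all $x\in I=[a,a+\ell]$. Then
$\diam\gamma(I)\gtrsim r$. This is clear if $\ell<1$, while for $\ell=1$ we have
$\diam\gamma(I)\gtrsim\diam\partial\Omega^+$ by (Q1).

Apply Lemma \ref{lembilip} to $I$ and put $\Omega_B^\pm=F(G^\pm)\subset\Omega^\pm$. After a dilation by $1/\Lambda$,
these are bilipschitz images of a square with an absolute constant. So they are chord-arc domains with absolute
constants. The set $\gamma(E)$ is contained in $\partial\Omega_B^+\cap\partial\Omega_B^-\cap B$, and
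$\HH^1(\gamma(E))\gtrsim\Lambda\ell$ by \eqref{eqbilip}. Finally, $x_1=\min E$ and $x_2=\max E$ satisfy
$x_2-x_1\ge\ell/2$, so (Q1) and \eqref{eqbilip} give
$$r\lesssim\diam\gamma(I)\lesssim|\gamma(x_2)-\gamma(x_1)|\lesssim\Lambda\ell.$$
Thus $\HH^1(\gamma(E))\gtrsim r$.
\end{proof}

\section{The normal is constant almost everywhere and \texorpdfstring{\eqref{eqnb}}{(1.1)} fails}

Lemmas \ref{lemflat} and \ref{lembig} are parts (i) and (ii) of Theorem \ref{teomain}. The next lemma is part (iii).

\begin{lemma}\label{lemnormal}
For $\omega^+$-a.e.\ $\xi\in\partial\Omega^+$, the outer unit normal $N(\xi)$ exists and equals $1=(1,0)$.
\end{lemma}

\begin{proof}
The null sets of $\omega^+$ do not depend on the pole. For the pole $f(0)$, the measure $\omega^+$ is the image
of $dt/2\pi$ under $t\mapsto F(e^{it})$. So it is enough to consider $\xi=F(\zeta)$ for almost every $\zeta=e^{it}$.
By Fatou's theorem and Lemma \ref{lemv}, for a.e.\ $t$,
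$$\frac{\zeta f'(\rho\zeta)}{|f'(\rho\zeta)|}=e^{i(t+\re Sv(\rho\zeta))}\longrightarrow e^{i(t+v(t))}=1
\qquad\text{as }\rho\to1.$$
Fix such a $t$. By \eqref{eqnu},
$$\nu(\xi,r)=\frac1r\,\lim_{\sigma\to1^-}\int_{1-s}^{\sigma}\zeta f'(\rho\zeta)\,d\rho.$$
Given $\theta\in(0,\pi/2)$, for small $r$ the integrand lies in the closed convex cone $\{|\arg z|\le\theta\}$, and
hence so does $\nu(\xi,r)$. Therefore $\nu(\xi,r)\to1$ as $r\to0$. Together with Lemma \ref{lemflat}, this shows that
for each $\eta>0$ all small balls centered at $\xi$ are $\eta$-flat with normal $1$.
\end{proof}

It remains to prove (iv). Let $\xi_0\in\partial\Omega^+$ be a point of $\overline{\Omega^+}$ with least real part.
By \eqref{eqnu}, $\xi_0-r\nu(\xi_0,r)\in\Omega^+$. Hence $\re\nu(\xi_0,r)\le0$, and so $|1-\nu(\xi_0,r)|\ge\sqrt2$.
By Lemma \ref{lemflat} and \eqref{eqNB}, $|N_{B(\xi_0,r)}-\nu(\xi_0,r)|\to0$ as $r\to0$. Using Lemma \ref{lemnormal},
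we obtain
$$\liminf_{r\to0}\fint_{B(\xi_0,r)}|N-N_{B(\xi_0,r)}|\,d\omega^+
=\liminf_{r\to0}|1-N_{B(\xi_0,r)}|\ge\sqrt2,$$
so \eqref{eqnb} fails. The domains $\Omega^\pm$ satisfy the hypotheses of Theorem A, and thus condition (a) there
fails too. The measures $\omega^\pm$ are mutually absolutely continuous, by (ii) and the $A_\infty$ characterization
from \cite{AMT2} quoted in the introduction. Therefore $\log\frac{d\omega^-}{d\omega^+}\notin\vmo(\omega^+)$, and
Theorem \ref{teomain} is proved.\qed

\begin{thebibliography}{AMTV}

\bibitem[Ah]{Ah} L. V. Ahlfors, \emph{Sufficient conditions for quasiconformal extension}, in: Discontinuous
groups and Riemann surfaces, Ann. of Math. Studies 79, Princeton Univ. Press, 1974, 23--29.

\bibitem[AAN]{AAN} A. B. Aleksandrov, J. M. Anderson and A. Nicolau, \emph{Inner functions, Bloch spaces and
symmetric measures}, Proc. London Math. Soc. 79 (1999), 318--352.

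\bibitem[AIM]{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic partial differential equations and
quasiconformal mappings in the plane}, Princeton Univ. Press, 2009.

\bibitem[AMT1]{AMT1} J. Azzam, M. Mourgoglou and X. Tolsa, \emph{Mutual absolute continuity of interior and
exterior harmonic measure implies rectifiability}, Comm. Pure Appl. Math. 70 (2017), 2121--2163.

\bibitem[AMT2]{AMT2} J. Azzam, M. Mourgoglou and X. Tolsa, \emph{A two-phase free boundary problem for harmonic
measure and uniform rectifiability}, Trans. Amer. Math. Soc. 373 (2020), 4359--4388.

\bibitem[AMTV]{AMTV} J. Azzam, M. Mourgoglou, X. Tolsa and A. Volberg, \emph{On a two-phase problem for harmonic
measure in general domains}, Amer. J. Math. 141 (2019), 1259--1279.

\bibitem[Be]{Be} J. Becker, \emph{L\"ownersche Differentialgleichung und quasikonform fortsetzbare schlichte
Funktionen}, J. Reine Angew. Math. 255 (1972), 23--43.

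\bibitem[BJ]{BJ} C. J. Bishop and P. W. Jones, \emph{Harmonic measure, $L^2$ estimates and the Schwarzian
derivative}, J. Anal. Math. 62 (1994), 77--113.

\bibitem[DSS]{DSS} P. L. Duren, H. S. Shapiro and A. L. Shields, \emph{Singular measures and domains not of
Smirnov type}, Duke Math. J. 33 (1966), 247--254.

\bibitem[En]{En} M. Engelstein, \emph{A two-phase free boundary problem for harmonic measure}, Ann. Sci.
\'Ec. Norm. Sup\'er. 49 (2016), 859--905.

\bibitem[Ga]{Ga} J. B. Garnett, \emph{Bounded analytic functions}, revised first edition, Springer, 2007.

\bibitem[JK]{JK} D. S. Jerison and C. E. Kenig, \emph{Boundary behavior of harmonic functions in non-tangentially
accessible domains}, Adv. Math. 46 (1982), 80--147.

\bibitem[Jo]{Jo} P. W. Jones, \emph{Quasiconformal mappings and extendability of functions in Sobolev spaces},
Acta Math. 147 (1981), 71--88.

\bibitem[Ka]{Ka} J.-P. Kahane, \emph{Trois notes sur les ensembles parfaits lin\'eaires}, Enseign. Math. 15 (1969),
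185--192.

\bibitem[KT1]{KT1} C. E. Kenig and T. Toro, \emph{Poisson kernel characterization of Reifenberg flat chord arc
domains}, Ann. Sci. \'Ec. Norm. Sup\'er. 36 (2003), 323--401.

\bibitem[KT2]{KT2} C. E. Kenig and T. Toro, \emph{Free boundary regularity below the continuous threshold:
2-phase problems}, J. Reine Angew. Math. 596 (2006), 1--44.

\bibitem[MT]{MT} K. Matsuzaki and F. Tao, \emph{BMO domains and quasicircles associated with Zygmund functions},
arXiv:2610.39567.

\bibitem[NS]{NS} A. Nicolau and D. Seco, \emph{Smoothness of sets in Euclidean spaces}, arXiv:1009.4446.

\bibitem[Po]{Po} Ch. Pommerenke, \emph{On univalent functions, Bloch functions and VMOA}, Math. Ann. 236 (1978),
199--208.

\bibitem[PT]{PT} M. Prats and X. Tolsa, \emph{The two-phase problem for harmonic measure in VMO}, Calc. Var.
Partial Differential Equations 59 (2020), no. 3; arXiv:1904.00751.

\bibitem[To]{To} X. Tolsa, \emph{A counterexample regarding a two-phase problem for harmonic measure in VMO},
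Potential Anal. (2025), doi:10.1007/s11118-025-10214-3; arXiv:2401.14568.

\bibitem[TT]{TT} X. Tolsa and T. Toro, \emph{The two-phase problem for harmonic measure in VMO and the chord-arc
condition}, arXiv:2209.14346.

\end{thebibliography}

\end{document}
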